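\documentclass{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Sym}{\mathit{Sym}}
\newcommand{\st}{\tilde{s}}
\newcommand{\xt}{\tilde{x}}
\newcommand{\hht}{\tilde{h}}
\newcommand{\bfp}{\mathbf{p}}
\newcommand{\bfpb}{\overline{\mathbf{p}}}

\title[Coproducts of $S_n$ characters]{The coproduct of symmetric group characters from Vandermonde's identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In \cite{OZH} Orellana and Zabrocki computed the coproduct on five inhomogeneous bases of the
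symmetric functions that come from characters of symmetric groups.
In this article we derive all five formulae directly from the definitions, by
Vandermonde's identity and the shift $p_i \mapsto p_i-1$.
The same method gives a short proof of their tableau formula for
the elementary symmetric functions in the irreducible character basis.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

In \cite{OZ}, Orellana and Zabrocki constructed symmetric functions $\st_\la$ whose values at the
eigenvalues of permutation matrices are irreducible characters of symmetric groups.
Assaf and Speyer \cite{AS} found the same functions independently.
The product of two of them is governed by the reduced Kronecker coefficients, and their coproduct
describes restriction from $S_{r+t}$ to $S_r\times S_t$.
The main theorem of \cite{OZH} gives the coproduct on this basis, on two bases of induced
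characters, $\hht_\la$ and $\xt_\la$, and on two analogues of the power sums,
$\bfpb_\la$ and $\bfp_\la$.

The proof in \cite{OZH} has three separate computations. The formulae for $\hht_\la$ and $\st_\la$
are each checked at roots of unity and lifted to symmetric functions by an interpolation result
from \cite{OZ}. The formula for $\bfp_\la$ is obtained by reducing a fourfold sum of binomial
coefficients.

The shortest earlier proof that we know for $\st_\la$ is due to Thibon \cite[Section 11]{Thibon}.
He multiplies two elements of the dual basis, which consists of the infinite plethystic series
$(\Omega s_\mu)[\Omega-1]$, where $\Omega = 1+h_1+h_2+\cdots$.
The multiplication takes a few lines, but the dual basis has to be identified first, and that
identification is the stable form of Littlewood's theorem on restriction from $GL_n$ to $S_n$
\cite{Lit, ST}. The corresponding duality for the induced characters appears in \cite{Lee, OWZ}.

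The purpose of this paper is to prove the whole theorem without these tools.
Let $U$ and $V$ be the linear maps that send $p_\ga$ to $\bfpb_\ga$ and to $\bfp_\ga$.
The map $U$ turns powers into falling factorials, so Vandermonde's identity says that it commutes
with the coproduct. The map $V$ is the shift $X \mapsto X-1$ followed by $U$.
The theorem then comes down to
$$X+Y-1 = (X-1)+(Y-1)+1,$$
and the last $1$ accounts for the horizontal strips in the formula for $\st_\la$.
The argument, given in Section \ref{sec:coprods}, consists of finite polynomial identities.
It needs no character values, interpolation, dual bases or infinite series.

The ingredients are not new. Garsia and Goupil \cite{GG} wrote the character polynomials of the
symmetric group as a shift by $-1$ followed by the operator that replaces powers with falling
factorials; see also \cite[I.7, Example 14]{Mac}. That this operator is a map of coalgebras is a basic
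fact of umbral calculus \cite{JR}. Our identity \eqref{eq:V} is the transpose of the one that Thibon
computes. What we add is the observation that these two facts prove it directly,
along with the other coproduct formulae.

In \cite[Section 5]{OZH} the elementary symmetric functions are expanded in the basis $\st_\la$
by a signed enumeration of fillings, and Lee \cite{Lee} obtains an equivalent expansion with his
Frobenius transform. In Section \ref{sec:elementary} we get it by applying $U$ to the Cauchy identity.
Throughout, we define the bases by their power sum expansions, as \cite{OZH} does.
So that no work is hidden in this choice, Section \ref{sec:evaluations} proves that these
are the functions determined by the character values.

\section{Notation and Preliminaries}

For a partition $\la$, let $|\la|$ be its size, $\ell(\la)$ its length and $m_i(\la)$ its number of
parts equal to $i$. Put $z_\la = \prod_i i^{m_i(\la)} m_i(\la)!$ and
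$\overline{\la} = (\la_2,\la_3,\ldots)$. A skew shape, possibly empty, is a \emph{horizontal strip}
if no two of its cells share a column, and a \emph{vertical strip} if no two share a row.

Write $(x)_r = x(x-1)\cdots(x-r+1)$, with $(x)_0=1$. \emph{Vandermonde's identity} is
\begin{equation}\label{eq:vandermonde}
(x+y)_r = \sum_{k=0}^r \binom{r}{k} (x)_k\, (y)_{r-k}~.
\end{equation}
For positive integers $x$ and $y$, both sides count the injections of an $r$-set into the disjoint union of an
$x$-set and a $y$-set. Hence it is an identity of polynomials.

\subsection{The ring of symmetric functions}
The standard facts that we quote are in \cite[I.2--I.7]{Mac}.
Let $\Sym = \QQ[p_1,p_2,\ldots]$, with its usual bases $p_\la$, $h_\la$, $e_\la$, $s_\la$ and Hall scalar product.
We regard $\Sym\otimes\Sym$ as the polynomial ring in $p_i[X] = p_i\otimes 1$ and $p_i[Y] = 1\otimes p_i$.
For an integer $c$, the expressions $f[X+c]$ and $f[X+Y+c]$ are obtained from $f$ by replacing each
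$p_i$ with $p_i[X]+c$ and with $p_i[X]+p_i[Y]+c$, respectively.

The coproduct is the algebra homomorphism $\Delta(f) = f[X+Y]$.
The \emph{coproduct structure coefficients} of a basis $\{b_\la\}$ are the coefficients of
$b_\mu\otimes b_\nu$ in $\Delta(b_\la)$. For Schur functions we have
\begin{equation}\label{eq:schur}
s_\la[X+Y] = \sum_{\mu,\ga} c^\la_{\mu\ga}\, s_\mu[X]\, s_\ga[Y]
\qquad\text{and}\qquad
s_\ga[Y+1] = \sum_{\nu\,:\ \ga/\nu \text{ horizontal strip}} s_\nu[Y]~,
\end{equation}
where the $c^\la_{\mu\ga}$ are the Littlewood--Richardson coefficients.

\subsection{The character bases}
With $\boldsymbol{\mu}$ the M\"obius function, set
\begin{equation}\label{eq:q}
q_i = \frac{1}{i}\sum_{d|i} \boldsymbol{\mu}(i/d)\, p_d~,
\qquad\text{so that}\qquad p_n = \sum_{i|n} i\,q_i~.
\end{equation}
Following \cite[Section 2.2]{OZH}, define
\begin{equation}\label{eq:defp}
\bfpb_{i^r} = i^r (q_i)_r~,\qquad
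\bfp_{i^r} = \sum_{k=0}^r (-1)^{r-k}\binom{r}{k}\bfpb_{i^k}~,\qquad
\bfpb_\ga = \prod_{i} \bfpb_{i^{m_i(\ga)}}~,\qquad
\bfp_\ga = \prod_{i} \bfp_{i^{m_i(\ga)}}~,
\end{equation}
and, with sums over $\ga\vdash|\la|$,
$$
\hht_\la = \sum_{\ga} \langle h_\la,p_\ga\rangle \frac{\bfpb_\ga}{z_\ga}~,\qquad
\xt_\la = \sum_{\ga} \langle s_\la,p_\ga\rangle \frac{\bfpb_\ga}{z_\ga}~,\qquad
\st_\la = \sum_{\ga} \langle s_\la,p_\ga\rangle \frac{\bfp_\ga}{z_\ga}~.
$$
These are the \emph{induced trivial}, \emph{induced irreducible} and \emph{irreducible character bases}.

Let $U,V:\Sym\to\Sym$ be the linear maps with $U(p_\ga) = \bfpb_\ga$ and $V(p_\ga) = \bfp_\ga$.
They preserve terms of highest degree, so they are invertible and all five families are bases.
Since $f = \sum_\ga \langle f,p_\ga\rangle p_\ga/z_\ga$ for every $f$, the last three definitions read
\begin{equation}\label{eq:defbases}
\hht_\la = U(h_\la)~,\qquad \xt_\la = U(s_\la)~,\qquad \st_\la = V(s_\la)~.
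\end{equation}

\section{Coproducts of the character bases}\label{sec:coprods}

We first state the full result. Its parts are proved in the three subsections below,
all from one proposition.

\begin{theorem}[{\cite[Section 4]{OZH}}]\label{th:main}
The coproduct acts on the five bases as follows.
\begin{itemize}
\item (Corollaries \ref{cor:power} and \ref{cor:induced})
The coproduct structure coefficients of $\{\bfpb_\la\}$, $\{\hht_\la\}$ and $\{\xt_\la\}$ equal those of
$\{p_\la\}$, $\{h_\la\}$ and $\{s_\la\}$, respectively.
\item (Corollary \ref{cor:power})
We have $\Delta(\bfp_\ga) = \prod_i \Delta(\bfp_{i^{m_i(\ga)}})$ and
\begin{equation}\label{eq:coprodp}
\Delta(\bfp_{i^r}) = \sum_{d=0}^r \binom{r}{d} \sum_{a=0}^d \binom{d}{a}\, \bfp_{i^a}\otimes\bfp_{i^{d-a}}~.
\end{equation}
\item (Corollary \ref{cor:irreducible})
The coefficient of $\st_\mu\otimes\st_\nu$ in $\Delta(\st_\la)$ is $\sum_\ga c^\la_{\mu\ga}$, summed over
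the partitions $\ga$ for which $\ga/\nu$ is a horizontal strip with $|\la|-|\mu|-|\nu|$ cells.
\end{itemize}
\end{theorem}

\subsection{Coproducts on the two power sum bases}

\begin{prop}\label{prop:key}
For every $f\in\Sym$,
\begin{align}
V(f) &= U\big(f[X-1]\big)~,\label{eq:shift}\\
\Delta(U(f)) &= (U\otimes U)\big(f[X+Y]\big)~,\label{eq:U}\\
\Delta(V(f)) &= (V\otimes V)\big(f[X+Y+1]\big)~.\label{eq:V}
\end{align}
\end{prop}

\begin{proof}
By \eqref{eq:defp}, each of $U$, $V$ and $U\otimes U$ respects a product whose factors involve power sums with
distinct indices $i$. It is therefore enough to check \eqref{eq:shift} and \eqref{eq:U} for $f=p_i^r$.
Then \eqref{eq:shift} says that $\bfp_{i^r} = U((p_i-1)^r)$, which is the definition of $\bfp_{i^r}$.
As $q_i$ is linear in the power sums, $\Delta(q_i) = q_i[X]+q_i[Y]$, and \eqref{eq:vandermonde} gives \eqref{eq:U}:
$$
\Delta(\bfpb_{i^r}) = i^r\big(q_i[X]+q_i[Y]\big)_r
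= \sum_{k=0}^r\binom{r}{k}\bfpb_{i^k}\otimes\bfpb_{i^{r-k}}
= (U\otimes U)\big((p_i[X]+p_i[Y])^r\big)~.
$$
Finally, for any $f$, apply \eqref{eq:shift} and \eqref{eq:U}, and then \eqref{eq:shift} in each tensor factor:
\[
\Delta(V(f)) = (U\otimes U)\big(f[X+Y-1]\big) = (V\otimes V)\big(f[X+Y+1]\big)~,
\]
because $X+Y-1 = (X-1)+(Y-1)+1$.
\end{proof}

\begin{cor}\label{cor:power}
The bases $\{\bfpb_\ga\}$ and $\{p_\ga\}$ have equal coproduct structure coefficients.
Moreover $\Delta(\bfp_\ga) = \prod_i \Delta(\bfp_{i^{m_i(\ga)}})$, and \eqref{eq:coprodp} holds.
\end{cor}

\begin{proof}
The first claim is \eqref{eq:U} for $f=p_\ga$, and the second holds since $\Delta$ is multiplicative.
For the third, take $f=p_i^r$ in \eqref{eq:V} and expand $(p_i[X]+p_i[Y]+1)^r$.
\end{proof}

\subsection{Coproducts on the two induced character bases}

\begin{cor}\label{cor:induced}
For every partition $\la$,
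$$
\Delta(\hht_\la) = \sum_{\alpha+\beta=\la} \hht_\alpha\otimes\hht_\beta
\qquad\text{and}\qquad
\Delta(\xt_\la) = \sum_{\mu,\nu} c^\la_{\mu\nu}\,\xt_\mu\otimes\xt_\nu~.
$$
Here $\alpha$ and $\beta$ are vectors of $\ell(\la)$ non-negative integers, sorted into partitions when used as indices.
\end{cor}

\begin{proof}
Take $f=h_\la$ and $f=s_\la$ in \eqref{eq:U}, and recall that
$\Delta(h_n) = \sum_{k=0}^n h_k\otimes h_{n-k}$.
\end{proof}

\subsection{Coproducts on the irreducible character basis}

\begin{cor}\label{cor:irreducible}
For every partition $\la$,
$$
\Delta(\st_\la) = \sum_{\mu,\ga}\ \sum_{\nu\,:\ \ga/\nu \text{ horizontal strip}} c^\la_{\mu\ga}\,\st_\mu\otimes\st_\nu~.
$$
\end{cor}

\begin{proof}
Take $f=s_\la$ in \eqref{eq:V} and expand
$s_\la[X+Y+1] = \sum_{\mu,\ga} c^\la_{\mu\ga}\, s_\mu[X]\, s_\ga[Y+1]$ by \eqref{eq:schur}.
\end{proof}

Since $c^\la_{\mu\ga}=0$ unless $|\ga| = |\la|-|\mu|$, the strip $\ga/\nu$ has $|\la|-|\mu|-|\nu|$ cells.
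This completes the proof of Theorem \ref{th:main}.

\begin{example}
We have $\st_1 = q_1-1$ and $\st_2 = U(h_2-h_1) = \binom{q_1}{2}+q_2-q_1$. Computing directly,
$$
\Delta(\st_2) = \st_2\otimes1+1\otimes\st_2+q_1\otimes q_1
= \st_2\otimes1+1\otimes\st_2+(\st_1+1)\otimes(\st_1+1)~.
$$
This is the image under $V\otimes V$ of
$s_2[X+Y+1] = s_2[X]+s_2[Y]+(s_1[X]+1)(s_1[Y]+1)$.
\end{example}

\begin{remark}
Apart from the classical coproducts of $h_n$ and $s_\la$, the proof uses only the binomial theorem and
\eqref{eq:vandermonde}. The latter is itself a case of Theorem \ref{th:main}: since $q_1=p_1$, it is the
formula for $\Delta(\bfpb_{1^r})$.
\end{remark}

\section{Expansion of $e_\la$ in the irreducible character basis}\label{sec:elementary}

We now turn to the other theorem of \cite{OZH}. We give its proof first, and then
establish the two lemmas that the proof uses.
Fix a partition $\la$ of length $\ell$ and any total order on the non-empty subsets of $\{1,\ldots,\ell\}$.

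\begin{definition}
A \emph{set tableau} is a filling of a skew shape with these subsets, weakly increasing along rows and
columns, such that no set of even size is repeated in a column and no set of odd size is repeated in a row.
It has \emph{content} $\la$ if each $j$ belongs to exactly $\la_j$ of its entries.
\end{definition}

Take variables $u_1,\ldots,u_\ell$. Put $u_S = \prod_{j\in S}u_j$, and let $u^T$ be the product of the $u_S$
over the entries $S$ of a set tableau $T$. Define an algebra homomorphism
$\varphi:\Sym\to\QQ[u_1,\ldots,u_\ell]$ by
\begin{equation}\label{eq:phi}
\varphi(p_i) = \sum_{S\neq\emptyset} (-1)^{(i-1)|S|}\,u_S^i = \prod_{j=1}^{\ell}\big(1-(-u_j)^i\big)-1~.
\end{equation}
For a series $t$ with no constant term we write
$(1+t)^q = \sum_{r\geq0}\binom{q}{r}t^r = \exp(q\log(1+t))$.

\begin{theorem}[{\cite[Section 5]{OZH}}]\label{th:e}
We have
$$e_\la = \sum_T \st_{\overline{\nu}}~,$$
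where $T$ runs over the set tableaux of content $\la$ whose shape is $\nu/(\nu_2)$ for some partition $\nu$.
\end{theorem}

\begin{proof}
The first row of $\nu/(\nu_2)$ shares no column with the other rows. Hence $T$ amounts to an arbitrary pair of
set tableaux, one of shape $(k)$ with $k=\nu_1-\nu_2$ and one of shape $\mu=\overline{\nu}$, and every pair
$(k,\mu)$ comes from exactly one $\nu$. By Lemma \ref{lem:tableaux}, the sum in the theorem is the
coefficient of $u_1^{\la_1}\cdots u_\ell^{\la_\ell}$ in
$$
\sum_{k\geq0}\varphi(h_k)\sum_\mu \st_\mu\,\varphi(s_\mu)
= \prod_{i\geq1}\big(1+\varphi(p_i)\big)^{q_i}
= \prod_{j=1}^\ell\prod_{i\geq1}\big(1-(-u_j)^i\big)^{q_i}~.
$$
The first equality is Lemma \ref{lem:kernel} with $\varphi$ applied to the alphabet $Y$. This substitution
is allowed because every monomial of $\varphi(p_i)$ has degree at least $i$. The second is \eqref{eq:phi}.
Now \eqref{eq:q} gives
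$$
\prod_{i\geq1}(1-z^i)^{q_i} = \exp\Big(-\sum_{i,k\geq1} q_i\frac{z^{ik}}{k}\Big)
= \exp\Big(-\sum_{n\geq1}p_n\frac{z^n}{n}\Big) = \sum_{n\geq0}e_n\,(-z)^n~.
$$
So the series above is $\prod_j\sum_n e_n u_j^n$, and the required coefficient is $e_\la$.
\end{proof}

\begin{example}
Let $\la=(1,1)$. The single entry $\{1,2\}$ lies in the first row or in the second, and contributes
$1+\st_1$. The two entries $\{1\}$ and $\{2\}$ contribute $1$ if both lie in the first row, $2\st_1$ if exactly one
does, and $\st_2+\st_{11}$ if neither does. Thus $e_{11} = \st_2+\st_{11}+3\st_1+2$.
\end{example}

The first lemma is a form of the generating function for character polynomials
\cite[I.7, Example 14]{Mac}. The product for $\sum_n e_n(-z)^n$ used above also appears in \cite{NPPS}.

\begin{lemma}\label{lem:kernel}
As formal series in the $p_i[Y]$,
$$
\prod_{i\geq1}\big(1+p_i[Y]\big)^{q_i[X]}
= \sum_\mu \xt_\mu[X]\,s_\mu[Y]
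= \sum_{k\geq0}h_k[Y]\sum_\mu\st_\mu[X]\,s_\mu[Y]~.
$$
\end{lemma}

\begin{proof}
The Cauchy identity states that
$$
\exp\Big(\sum_{i\geq1}\frac{p_i[X]\,p_i[Y]}{i}\Big)
= \sum_\ga\frac{p_\ga[X]\,p_\ga[Y]}{z_\ga} = \sum_\mu s_\mu[X]\,s_\mu[Y]~.
$$
Replacing $X$ with $X-1$ divides the exponential by $\exp(\sum_i p_i[Y]/i) = \sum_k h_k[Y]$. Therefore
$$
\sum_\ga\frac{p_\ga[X]\,p_\ga[Y]}{z_\ga} = \sum_\mu s_\mu[X]\,s_\mu[Y]
= \sum_{k\geq0}h_k[Y]\sum_\mu s_\mu[X-1]\,s_\mu[Y]~.
$$
Apply $U$ in the alphabet $X$. Since $\bfpb_\ga/z_\ga = \prod_i\binom{q_i}{m_i(\ga)}$, the first sum becomes
the product in the lemma. The other two are identified by \eqref{eq:defbases} and \eqref{eq:shift}.
\end{proof}

The second lemma is the tableau formula for the hook Schur functions of Berele and Regev \cite{BR},
for an arbitrary order on the letters.

\begin{lemma}\label{lem:tableaux}
For every partition $\mu$ we have $\varphi(s_\mu) = \sum_T u^T$, summed over the set tableaux of shape $\mu$.
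\end{lemma}

\begin{proof}
List the non-empty subsets as $S_1<\cdots<S_N$, and let $\varphi_S$ be the homomorphism
$p_i\mapsto(-1)^{(i-1)|S|}u_S^i$. As $\varphi(p_i) = \sum_k\varphi_{S_k}(p_i)$, iterating
$s_\mu[X+Y] = \sum_\kappa s_\kappa[X]\,s_{\mu/\kappa}[Y]$ gives
$$
\varphi(s_\mu) = \sum_{\emptyset=\mu^0\subseteq\mu^1\subseteq\cdots\subseteq\mu^N=\mu}\
\prod_{k=1}^N\varphi_{S_k}\big(s_{\mu^k/\mu^{k-1}}\big)~.
$$
If $|S|$ is even, then $\varphi_S$ is evaluation at the single variable $u_S$. It sends a skew Schur function
$s_\theta$ to $u_S^{|\theta|}$ when $\theta$ is a horizontal strip, and to $0$ otherwise.
If $|S|$ is odd, this evaluation is preceded by the involution $p_i\mapsto(-1)^{i-1}p_i$, which transposes $\theta$,
so the same holds with vertical strips. Filling each $\mu^k/\mu^{k-1}$ with $S_k$ is thus a bijection from the chains that
contribute to the set tableaux $T$ of shape $\mu$, and the chain of $T$ contributes $u^T$.
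\end{proof}

\section{Evaluations at roots of unity}\label{sec:evaluations}

Nothing above depends on this section. It shows that Theorems \ref{th:main} and \ref{th:e} are also proved
for a reader who defines the bases by their character values. The result is known \cite{OZ, OZH}, and the argument is the
classical one for character polynomials \cite[I.7, Example 14]{Mac}.

For $\rho\vdash n$, let $f[\Xi_\rho]$ be the value of $f$ at the eigenvalues of a permutation matrix of cycle
type $\rho$. Let $\chi^\ga(\rho) = \langle s_\ga,p_\rho\rangle$ be the irreducible characters of $S_n$, and put $h_k=0$ for $k<0$.

\begin{prop}
For every partition $\la$ and every $\rho\vdash n$,
$$
\xt_\la[\Xi_\rho] = \langle h_{n-|\la|}\,s_\la,\,p_\rho\rangle
\qquad\text{and}\qquad
\hht_\la[\Xi_\rho] = \langle h_{n-|\la|}\,h_\la,\,p_\rho\rangle~.
$$
If $n\geq|\la|+\la_1$, then $\st_\la[\Xi_\rho] = \chi^{(n-|\la|,\la)}(\rho)$.
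Each of the three functions is determined by these values for large $n$.
\end{prop}

\begin{proof}
The trace of the $k$-th power of the matrix is $p_k[\Xi_\rho] = \sum_{i|k}i\,m_i(\rho)$, so
$q_i[\Xi_\rho] = m_i(\rho)$. The $q_i$ freely generate $\Sym$, and a polynomial that vanishes at all
non-negative integer points with large first coordinate is zero. This proves the last claim.

At $X=\Xi_\rho$ the product in Lemma \ref{lem:kernel} is $p_\rho[Y+1] = \sum_{\ga\vdash n}\chi^\ga(\rho)\,s_\ga[Y+1]$.
By \eqref{eq:schur}, $\xt_\la[\Xi_\rho]$ is then the sum of the $\chi^\ga(\rho)$ for which $\ga/\la$ is a horizontal
strip. By the Pieri rule this sum is $\langle h_{n-|\la|}s_\la,p_\rho\rangle$.
The formula for $\hht_\la = U(h_\la)$ follows by linearity.

Now let $k=\ell(\la)$ and specialize $Y$ to the variables $y_1,\ldots,y_k$. Lemma \ref{lem:kernel} becomes
$$
\sum_\mu\st_\mu[\Xi_\rho]\,s_\mu(y_1,\ldots,y_k) = p_\rho(1,y_1,\ldots,y_k)\prod_{j=1}^k(1-y_j)~.
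$$
Multiply by $\prod_{1\leq i<j\leq k}(y_i-y_j)$ and extract the coefficient of $\prod_{j=1}^k y_j^{\la_j+k-j}$.
On the left, the bialternant formula for $s_\mu$ gives $\st_\la[\Xi_\rho]$. On the right, homogenizing with a variable $y_0$ gives the coefficient of
$$
y_0^{\,n-|\la|+k}\prod_{j=1}^k y_j^{\la_j+k-j}
\qquad\text{in}\qquad
p_\rho(y_0,\ldots,y_k)\prod_{0\leq i<j\leq k}(y_i-y_j)~.
$$
When $(n-|\la|,\la)$ is a partition, this coefficient is $\chi^{(n-|\la|,\la)}(\rho)$ by the formula of Frobenius
\cite[I.7]{Mac}.
\end{proof}

\end{document}
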